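\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Sv{{\mathcal S}}
\def\Kv{{\mathcal K}}
\def\Fv{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Leont'ev's problem for order greater than one]
{Leont'ev's problem for entire functions of order greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an entire function of order $\rho$ with positive indicator $h$ and simple zeros, and suppose that $|f'|$ is as large at the zeros as $h$ permits. Leont'ev's problem asks whether $f$ must have completely regular growth. We show that for every $\rho>1$ the answer depends on the indicator. More precisely, if $h$ is smooth and strictly trigonometrically convex, then a counterexample with indicator $h$ exists if and only if $h(\theta+2\pi/\rho)=h(\theta)$ on some interval of length $2\pi/\rho$.
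\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an entire function of order $\rho\in(0,\infty)$ and finite type. Its growth along rays is measured by the \emph{indicator}
\[
h(\theta):=\limsup_{r\to\infty}r^{-\rho}\log|f(re^{i\theta})|.
\]
Following Levin and Pfluger, one says that $f$ has \emph{completely regular growth} if
\[
\log|f(re^{i\theta})|=(h(\theta)+o(1))\,r^\rho
\]
outside a union of disks such that the radii of those centred in $\{|z|\le r\}$ add up to $o(r)$; see \cite{levin}.

By Cauchy's inequality, $\log|f'(re^{i\theta})|\le(h(\theta)+o(1))r^\rho$. We say that $f$ satisfies \emph{Leont'ev's condition} if $h>0$, the zeros $\lambda_n$ of $f$ are simple, and
\begin{equation}\label{eq_L}
\log|f'(\lambda_n)|=(h(\arg\lambda_n)+o(1))\,|\lambda_n|^\rho\qquad(n\to\infty).
\end{equation}
Leont'ev \cite{leontev} met this condition, with $\rho=1$, in his work on Dirichlet series in convex domains, and asked whether it forces completely regular growth. The question makes sense for every order; see Bratishchev \cite{bratishchev} and Azarin, Eremenko and Grishin \cite{aeg}, who relate it to limit sets of subharmonic functions. For exponential type, Sherstyukov \cite{sher1,sher2} obtained affirmative answers under additional lower bounds for $|f|$, for instance when the lower indicator is positive. We know of no earlier result that decides the question for $\rho>1$ in terms of the indicator.

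In this paper we give such a criterion. Call $h$ \emph{rigid} (for the order $\rho$) if every entire function of order $\rho$ with indicator $h$ that satisfies Leont'ev's condition has completely regular growth. Throughout, we write
\[
\tau:=2\pi/\rho .
\]

\begin{thm}\label{thm_main}
Let $\rho>1$. Let $h$ be a positive $2\pi$-periodic $C^\infty$ function such that $h''+\rho^2h$ is non-negative and does not vanish identically on any interval. Then $h$ fails to be rigid if and only if there exists $a\in\R$ with
\begin{equation}\label{eq_P}
h(\theta+\tau)=h(\theta)\qquad\text{for all }\theta\in[a,a+\tau].
\end{equation}
\end{thm}

Every positive real-analytic indicator satisfies these hypotheses, so the identity theorem gives the following.

\begin{cor}\label{cor_main}
For $\rho>1$, a positive real-analytic indicator is rigid if and only if it is not $\tau$-periodic. In particular, Leont'ev's question has a negative answer for every $\rho>1$, already for $h\equiv1$. If $\rho$ is irrational, then the constants are the only positive real-analytic indicators that are not rigid.
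\end{cor}

For example, when $\rho=2$ and $\eps>0$ is small, $1+\eps\cos\theta$ is rigid and $1+\eps\cos2\theta$ is not.

The criterion has a geometric meaning. Associate to $h$ the locally convex curve
\begin{equation}\label{eq_Gamma}
\Gamma(\theta):=\bigl(h(\theta)-ih'(\theta)/\rho\bigr)e^{-i\rho\theta},\qquad\theta\in\R,
\end{equation}
a version of the indicator diagram (compare \cite{maergoiz}). Then \eqref{eq_P} says that $\Gamma$ runs twice in succession around a closed convex curve. For an arbitrary indicator the one-sided derivatives of $h$ exist, and we write $\Gamma[\theta]$ for the segment from $\Gamma(\theta-)$ to $\Gamma(\theta+)$. Without any smoothness we obtain the next result. Its part (a) is included to show that the restriction $\rho>1$ above is needed.

\begin{thm}\label{thm_general}
A positive indicator is rigid in each of the following cases:
\begin{itemize}
\item[(a)] $\rho\le1$;
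\item[(b)] only countably many points lie in $\Gamma[\alpha]\cap\Gamma[\beta]$ for some $\alpha,\beta$ with $\tau/2<\beta-\alpha\le2\pi$.
\end{itemize}
\end{thm}

We do not obtain a necessary and sufficient condition for those indicators of order $\rho>1$ that satisfy neither (b) nor the hypotheses of Theorem \ref{thm_main}.

The proofs start from the observation that, under \eqref{eq_L}, the rescaled limits of $\log|f|$ solve an obstacle problem. We adapt the monotonicity formula of Weiss \cite{weiss} to show that they are homogeneous. Each of them then arises by cutting loops out of $\Gamma$. Irregular growth is possible only if a loop can slide along $\Gamma$ by its full length, and in that case we construct a counterexample.

\section{Preliminaries}

We write $B_r$ for the disk $\{|z|<r\}$. A \emph{trigonometric function} is a function $T(\theta)=\re(ce^{i\rho\theta})$ with $c\in\C$. For a continuous $2\pi$-periodic function $k$ we put $D_k:=k''+\rho^2k$, in the sense of distributions. The function $r^\rho k(\theta)$ is subharmonic if and only if $D_k$ is a non-negative measure, and then its Laplacian is $r^{\rho-1}\,dr\,dD_k(\theta)$. This is the case for indicators. We put
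\[
D:=D_h,\qquad H(re^{i\theta}):=r^\rho h(\theta).
\]

\subsection{Limit sets}

Convergence of subharmonic functions is understood in $L^1_{\rm loc}(\C)$. If $w_n\to w$, then the Laplacians converge weakly, the restrictions to any circle converge weakly, and
\begin{equation}\label{eq_hartogs}
\limsup_{n\to\infty}\max_Kw_n\le\max_Kw\qquad\text{for compact }K;
\end{equation}
see \cite[Theorem 4.1.9]{hormander}. In particular, $\limsup w_n(z_n)\le w(z)$ whenever $z_n\to z$.

For a function $u$ and $t>0$ let $u_t(z):=t^{-\rho}u(tz)$. Let $F:=\log|f|$. The \emph{limit set} $\Fr f$ consists of all limits of $F_{t_n}$ with $t_n\to\infty$. We use the following facts from \cite{azarin}. The family $\{F_t:t\ge1\}$ is precompact. The set $\Fr f$ is compact, connected and invariant under $u\mapsto u_t$. Its elements are subharmonic, vanish at $0$ and satisfy
\begin{equation}\label{eq_envelope}
\max_{u\in\Fr f}u(z)=H(z)\qquad(z\in\C).
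\end{equation}
Finally, $f$ has completely regular growth if and only if $\Fr f=\{H\}$.

\subsection{Integer order}

Suppose that $\rho\in\N$. Write $f=z^jf_1$ with $f_1(0)\ne0$, and let $b$ be the coefficient of $z^\rho$ in the Taylor series of $\log f_1$. Summing over the zeros of $f_1$, put
\begin{equation}\label{eq_sigma}
\sigma(r):=b+\frac1\rho\sum_{|\lambda|\le r}\lambda^{-\rho}.
\end{equation}
The classical formula for the Fourier coefficients of $\log|f|$ (see \cite{rubel}) gives
\begin{equation}\label{eq_fourier}
\frac1\pi\int_0^{2\pi}F_r(e^{i\theta})e^{-i\rho\theta}\,d\theta
=\sigma(r)-\frac1{\rho r^{2\rho}}\sum_{|\lambda|\le r}\bar\lambda^{\rho}.
\end{equation}

\section{The limit set under Leont'ev's condition}

In this section $\rho>0$ is arbitrary, $h$ is any positive indicator, and $f$ satisfies Leont'ev's condition. Let $\Sv$ be the class of subharmonic functions $u$ in $\C$ such that
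\[
u(0)=0,\qquad u\le H,\qquad u=H\ \text{ on }\supp\Delta u .
\]

\begin{lem}\label{lem_contact}
Suppose that $t_n\to\infty$ and $F_{t_n}\to u$, and that $z_n$ are zeros of $f$ with $z_n/t_n\to z\neq0$. Then $u(z)=H(z)$. In particular, $\Fr f\subset\Sv$.
\end{lem}

\begin{proof}
Apply Cauchy's inequality on the disk of radius $\eps t_n$ around $z_n$. By \eqref{eq_L} and \eqref{eq_hartogs},
\[
H(z)=\lim_{n\to\infty} t_n^{-\rho}\log|f'(z_n)|\le\max_{|\zeta-z|\le2\eps}u(\zeta).
\]
Letting $\eps\to0$ gives $H(z)\le u(z)$, and the reverse inequality is part of \eqref{eq_envelope}. Every point of $\supp\Delta u$ is a limit of rescaled zeros, so $u\in\Sv$.
\end{proof}

\begin{lem}\label{lem_regular}
If $u\in\Sv$, then $v:=H-u$ is continuous, non-negative and subharmonic, and
\begin{equation}\label{eq_obstacle}
0\le\Delta u\le\Delta H,\qquad v\,\Delta u=0 .
\end{equation}
Convergence within $\Sv$ is locally uniform.
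\end{lem}

\begin{proof}
The restriction of $u$ to $\supp\Delta u$ is continuous. Hence $u$ is continuous by the continuity principle \cite[Theorem 3.1.3]{ransford}. On the open set $\{v>0\}$ the function $u$ is harmonic, so $v$ is subharmonic there. At the zeros of $v$ the sub-mean inequality is trivial. Thus $v$ is subharmonic, and \eqref{eq_obstacle} follows. For the last claim, apply the remark after \eqref{eq_hartogs} to both $u_n$ and $H-u_n$.
\end{proof}

Being locally bounded and subharmonic, $v$ belongs to $W^{1,2}_{\rm loc}$. Define
\[
J_r(w):=\int_{B_r}|\nabla w|^2+2\int_{B_r}w\,d\Delta H,\qquad
m(r):=\int_0^{2\pi}v(re^{i\theta})^2\,d\theta,
\]
and
\[
W(u,r):=r^{-2\rho}\bigl(J_r(v)-\rho\, m(r)\bigr),\qquad W(u):=W(u,1).
\]
Then $W(u_t)=W(u,t)$. We call $u$ \emph{homogeneous} if $u=r^\rho k(\theta)$, and we identify such a function with $k$. Let $\Kv$ be the set of homogeneous elements of $\Sv$.

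\begin{lem}[Monotonicity]\label{lem_weiss}
The function $W$ is continuous on $\Sv$. For $u\in\Sv$, the function $W(u,\cdot)$ is locally absolutely continuous, and for almost every $r$,
\begin{equation}\label{eq_weiss}
\frac{d}{dr}W(u,r)\ge r^{-2\rho-1}\int_0^{2\pi}(r\partial_rv-\rho v)^2\,d\theta .
\end{equation}
For $k\in\Kv$ we have
\begin{equation}\label{eq_energy}
2\rho\,W(k)=\int_0^{2\pi}(h-k)\,dD=\int_0^{2\pi}h\,dD-\int_0^{2\pi}h\,dD_k .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq_obstacle}, $\Delta(v^2)=2|\nabla v|^2+2v\,\Delta H$. This measure is non-negative and gives no mass to circles around $0$. So $m$ is a convex $C^1$ function of $\log r$, with $rm'(r)=\Delta(v^2)(B_r)$, and
\[
W(u)=\tfrac12m'(1)-\rho\,m(1)+\int_{B_1}v\,d\Delta H .
\]
Derivatives of convergent convex functions converge wherever the limit is differentiable. Hence $W$ is continuous by Lemma \ref{lem_regular}. For homogeneous $u$ the first two terms cancel, which gives the first equality in \eqref{eq_energy}. The second is integration by parts.

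Let $w\in W^{1,2}(B_r)$ be continuous and non-negative on $\overline{B_r}$, with $w=v$ on $\partial B_r$. By \eqref{eq_obstacle},
\[
J_r(w)-J_r(v)=\int_{B_r}|\nabla(w-v)|^2+2\int_{B_r}w\,d\Delta u\ge0 .
\]
For almost every $r$ we may take for $w$ the homogeneous extension of degree $\rho$ of $v|_{\partial B_r}$. Rescale so that $r=1$, and put $g(\theta):=v(e^{i\theta})$. We obtain
\[
2\rho\,J_1(v)\le2\rho\,J_1(w)=\int(\rho^2g^2+g'^2)\,d\theta+2\int g\,dD .
\]
On the other hand, at $r=1$,
\[
\frac{d}{dr}J_r(v)=\int\bigl((\partial_rv)^2+g'^2\bigr)d\theta+2\int g\,dD,
\qquad m'(1)=2\int g\,\partial_rv\,d\theta .
\]
Inserting these into
\[
\frac{d}{dr}W(u,r)\Big|_{r=1}=-2\rho J_1(v)+2\rho^2m(1)+\frac{d}{dr}J_r(v)\Big|_{r=1}-\rho\, m'(1)
\]
gives \eqref{eq_weiss}.
\end{proof}

The first half of the next proof is a standard argument for Lyapunov functions; compare \cite[Proposition 6.4]{benaim}.

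\begin{prop}\label{prop_homogeneous}
Suppose that $W(\Kv)\subset\R$ has empty interior. Then $\Fr f\subset\Kv$, and no element of $\Fr f$ is harmonic.
\end{prop}

\begin{proof}
Extend $W|_{\Fr f}$ continuously to the closure of $\{F_t:t\ge1\}$, and let $\omega(t)$ be the value of the extension at $F_t$. The limit values of the continuous function $\omega$ at infinity form the interval $W(\Fr f)$.

Suppose that this interval is not a point. Choose $c'<c$ in its interior with $c\notin W(\Kv)$. There are $t_n<t_n'$ tending to infinity such that
\[
\omega(t_n)=c,\qquad\omega(t_n')=c',\qquad\omega\le c\ \text{ on }[t_n,t_n'].
\]
Passing to a subsequence, we have $F_{t_n}\to u$ and $t_n'/t_n\to s\in[1,\infty]$. If $s<\infty$, then $W(u,s)=c'<c=W(u,1)$, which contradicts \eqref{eq_weiss}. Hence $s=\infty$, and $W(u,r)\le c$ for all $r\ge1$. By \eqref{eq_weiss}, $W(u,\cdot)=c$ on $[1,\infty)$ and $u$ is homogeneous outside $B_1$. Then $\lim_{t\to\infty}u_t$ is an element of $\Kv$ at which $W=c$, a contradiction.

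Thus $W$ is constant on $\Fr f$. By invariance and \eqref{eq_weiss}, $\Fr f\subset\Kv$.

Now suppose that one element of $\Fr f$ is harmonic. Since $h>0$ and $W$ is constant, \eqref{eq_energy} shows that all of them are. If $\rho\notin\N$, then $\Fr f=\{0\}$, contrary to \eqref{eq_envelope}. So $\rho\in\N$, every element of $\Fr f$ has the form $\re(cz^\rho)$, and $f$ has $o(r^\rho)$ zeros in $B_r$. By \eqref{eq_fourier},
\begin{equation}\label{eq_track}
F_{t_n}\to\re(cz^\rho)\quad\text{implies}\quad\sigma(t_n)\to c .
\end{equation}
In particular, $\sigma$ is bounded.

Order the zeros of $f_1$ by modulus and put $\sigma_n:=b+\rho^{-1}\sum_{j\le n}\lambda_j^{-\rho}$. Then $\sigma_{n-1}-\sigma(|\lambda_n|)\to0$. Apply Lemma \ref{lem_contact} and \eqref{eq_track} along subsequences, with $t_n=|\lambda_n|$. This yields
\[
\re(\sigma_{n-1}\lambda_n^\rho)=(h(\arg\lambda_n)+o(1))\,|\lambda_n|^\rho .
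\]
Therefore, for large $n$,
\[
|\sigma_n|^2-|\sigma_{n-1}|^2\ge\frac{2\re(\sigma_{n-1}\lambda_n^\rho)}{\rho\,|\lambda_n|^{2\rho}}\ge\frac{\min h}{\rho\,|\lambda_n|^{\rho}} .
\]
As $(\sigma_n)$ is bounded, $\sum|\lambda_n|^{-\rho}<\infty$, and so $\sigma(r)$ converges. By \eqref{eq_track}, $\Fr f$ consists of a single function $\re(cz^\rho)$. This contradicts \eqref{eq_envelope}, because $h>0$.
\end{proof}

\section{Homogeneous solutions and their cuts}

Let $\Kv^*:=\{k\in\Kv:D_k\ne0\}$ be the set of non-harmonic elements of $\Kv$. For $k\in\Kv^*$, we call $\theta\in\R$ a \emph{contact point} if $k(\theta)=h(\theta)$. The components of $\{\theta\in\R:k(\theta)<h(\theta)\}$ are the \emph{cuts} of $k$. Contact points exist, so every cut has length at most $2\pi$. On a cut, $k$ agrees with a trigonometric function.

\begin{lem}\label{lem_length}
Every cut has length greater than $\tau/2$. Moreover, if $\rho\le1$, then $\Kv^*=\{h\}$.
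\end{lem}

\begin{proof}
Let $(\alpha,\beta)$ be a cut of length $\ell$ on which $k=T$. Put $\varphi(\theta):=\sin(\pi(\theta-\alpha)/\ell)$. Then
\[
0\le\int_\alpha^\beta\varphi\,dD=(\rho^2-\pi^2/\ell^2)\int_\alpha^\beta(h-T)\varphi\,d\theta,
\]
so $\ell\ge\tau/2$. Equality would give $T(\beta)=-T(\alpha)$, which is impossible since both numbers are values of $h$.

It follows that $(\alpha,\beta)$ contains an interval $[x-\tau/2,x]$ such that $T$ vanishes at its endpoints and $T'(x)>0$. Put $y:=x-\tau/2+2\pi$, so that $k(y)=0$. If $\rho\le1$, then $0<y-x\le\tau/2$. Variation of constants gives
\[
0=\rho\,k(y)=T'(x)\sin\rho(y-x)+\int_x^y\sin\rho(y-\theta)\,dD_k(\theta).
\]
Both terms are non-negative, so $D_k$ vanishes on $(x,y)$. It also vanishes on $[x-\tau/2,x]$. Hence $D_k=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
We claim that $\Kv^*$ is countable in both cases. In case (a) this is Lemma \ref{lem_length}.

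In case (b), let $k=T=\re(ce^{i\rho\theta})$ on a cut $(\alpha,\beta)$. At a contact point $\theta$, the inequalities $k\le h$ and $D_k\ge0$ give
\[
h'(\theta-)\le k'(\theta-)\le k'(\theta+)\le h'(\theta+).
\]
Hence $c\in\Gamma[\alpha]\cap\Gamma[\beta]$, and there are only countably many possibilities for $c$. A cut is a component of $\{T<h\}$, and $k$ has finitely many cuts modulo $2\pi$. The claim follows.

By \eqref{eq_energy}, $W$ takes a single value on $\Kv\setminus\Kv^*$, so $W(\Kv)$ is countable. If $f$ satisfies Leont'ev's condition, then Proposition \ref{prop_homogeneous} gives $\Fr f\subset\Kv^*$. A countable connected metric space is a point, so $\Fr f=\{H\}$ by \eqref{eq_envelope}.
\end{proof}

In the rest of the paper, $\rho$ and $h$ are as in Theorem \ref{thm_main}, and we regard $D$ as a smooth function. By \eqref{eq_obstacle}, $0\le D_k\le D$ for $k\in\Kv$. So the elements of $\Kv$ are $C^1$, they are tangent to $h$ at contact points, and convergence in $\Kv$ is $C^1$ convergence. The trigonometric function tangent to $h$ at $x$ is
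\[
T_x(\theta):=\re\bigl(\Gamma(x)e^{i\rho\theta}\bigr).
\]
Thus on a cut $(\alpha,\beta)$ we have $k=T_\alpha=T_\beta$, and $\Gamma(\alpha)=\Gamma(\beta)$. Differentiating \eqref{eq_Gamma} gives
\begin{equation}\label{eq_Gammaprime}
i\rho\,\Gamma'(\theta)=D(\theta)e^{-i\rho\theta}.
\end{equation}

\begin{lem}\label{lem_sard}
The set $W(\Kv)$ has measure zero.
\end{lem}

\begin{proof}
Consider the smooth function
\[
\Phi(\alpha,\beta,c):=\int_\alpha^\beta\bigl(h(\theta)-\re(ce^{i\rho\theta})\bigr)D(\theta)\,d\theta
\]
on $\R^2\times\C$. If $(\alpha,\beta)$ is a cut, then $(\alpha,\beta,\Gamma(\alpha))$ is a critical point of $\Phi$. Indeed, the integrand vanishes at both endpoints, and $\int_\alpha^\beta De^{-i\rho\theta}\,d\theta=0$ by \eqref{eq_Gammaprime}.

Suppose that $k\in\Kv^*$ has $N\ge1$ cuts modulo $2\pi$. By \eqref{eq_energy}, $2\rho W(k)$ is a critical value of the function $\Phi(x_1)+\dots+\Phi(x_N)$ on $(\R^2\times\C)^N$. These values form a null set by Sard's theorem. The remaining elements of $\Kv$ contribute at most two values.
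\end{proof}

\begin{lem}\label{lem_limit}
Let $k\in\Kv^*$ agree with a trigonometric function $T$ on an interval $[\alpha,\beta]$ whose endpoints are contact points. Then $[\alpha,\beta]$ contains only finitely many contact points, $T=T_x$ for each of them, and the intervals between them are cuts.

This applies in particular if $k_n\to k$ in $\Kv^*$ and $(\alpha_n,\beta_n)$ are cuts of $k_n$ with $\alpha_n\to\alpha$ and $\beta_n\to\beta$.
\end{lem}

\begin{proof}
Since $D$ does not vanish identically on any interval, neither does $h-T$. The components of $\{T<h\}$ in $[\alpha,\beta]$ are cuts, so there are finitely many by Lemma \ref{lem_length}. This proves the first statement. For the second, note that $T_{\alpha_n}\to T_\alpha$.
\end{proof}

Call $\alpha\in\R$ \emph{generic} if for every $x\in\alpha+\tau\Z$, the equation $\Gamma(y)=\Gamma(x)$ implies $y-x\in\tau\Z$.

\begin{lem}\label{lem_generic}
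All but countably many points are generic.
\end{lem}

\begin{proof}
Suppose that $\Gamma(x)=\Gamma(y)$ and $y-x\notin\tau\Z$. Since $T_x$ is positive at both $x$ and $y$, we even have $\rho(y-x)\notin\pi\Z$. If $(x_n,y_n)\to(x,y)$ and $\Gamma(x_n)=\Gamma(y_n)$, then by \eqref{eq_Gammaprime}
\begin{equation}\label{eq_shift}
\int_x^{x_n}De^{-i\rho\theta}\,d\theta=\int_y^{y_n}De^{-i\rho\theta}\,d\theta .
\end{equation}
For large $n$, the left side is non-zero unless $x_n=x$, and its argument tends to $-\rho x$ modulo $\pi$. The same holds for the right side, with $y$ in place of $x$. So $(x_n,y_n)=(x,y)$ for large $n$. Hence the pairs $(x,y)$ in question are isolated, and there are only countably many.
\end{proof}

We now show that cuts can move out of every direction only if \eqref{eq_P} holds.

\begin{prop}\label{prop_slide}
Let $\Fv\subset\Kv^*$ be compact and connected, with $\Fv\ne\{h\}$. Suppose that every $\theta\in\R$ is a contact point of some element of $\Fv$. Then \eqref{eq_P} holds for some $a$.
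\end{prop}

\begin{proof}
\emph{Step 1. If a cut of an element of $\Fv$ has a generic left endpoint, then its length is $\tau$.}

Otherwise the cut is $(\theta_0,\theta_p)$, where $\theta_j:=\theta_0+j\tau$ and $p\ge2$. Since $T_{\theta_0}$ is $\tau$-periodic,
\begin{equation}\label{eq_higher}
h(\theta_j)>h(\theta_0)=h(\theta_p)\qquad(0<j<p).
\end{equation}
Say that $k$ \emph{covers} $\theta$ if $\theta\in[\alpha,\beta)$ for some cut $(\alpha,\beta)$ of $k$. Let $N(k)$ be the number of points among $\theta_1,\dots,\theta_{p-1}$ covered by $k$. We show that $N$ is locally constant on $\Fv$.

Let $k\in\Fv$, and suppose that $\theta_j$, $0<j<p$, is a contact point of $k$. Let $I$ be the largest interval containing $\theta_j$ on which $k=T_{\theta_j}$. It may be a single point. It is compact because $D_k\ne0$, and its endpoints are contact points by maximality. By \eqref{eq_higher} and $k\le h$, it contains neither $\theta_0$ nor $\theta_p$. By Lemma \ref{lem_limit} and genericity, the contact points $x_0<\dots<x_q$ in $I$ are therefore among $\theta_1,\dots,\theta_{p-1}$. The function $k$ covers $x_0,\dots,x_{q-1}$. It does not cover $x_q$, again by maximality.

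Now let $k_n\to k$ in $\Fv$. Pass to a subsequence along which the cuts of $k_n$ near $I$ converge. By Lemma \ref{lem_limit} and maximality, the limit intervals that meet $I$ have the form $[x_i,x_l]$ with $i<l$. They have disjoint interiors, and their union is $I$ if $q\ge1$.

Let $(\alpha_n,\beta_n)$ be the cut converging to $[x_i,x_l]$. Equation \eqref{eq_shift} holds for the pairs $(x_i,x_l)$ and $(\alpha_n,\beta_n)$, and $e^{-i\rho x_i}=e^{-i\rho x_l}$. So for large $n$ the numbers $\alpha_n-x_i$ and $\beta_n-x_l$ are both positive, both negative or both zero. In each case $[\alpha_n,\beta_n)$ contains exactly $l-i$ of the points $x_0,\dots,x_q$. Hence $k_n$ covers exactly $q$ of them, as $k$ does.

Different intervals $I$ are disjoint. Those $\theta_j$ that are not contact points of $k$ are covered by $k$, and by $k_n$ for large $n$. Thus $N$ is locally constant, and $N\equiv p-1$ on $\Fv$ by connectedness. However, $\theta_1$ is a contact point of some $k\in\Fv$, and this $k$ does not cover the corresponding point $x_q$. This is a contradiction.

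\emph{Step 2. Every cut of an element of $\Fv$ has length $\tau$.}

Let $I$ be a cut of $k_0\in\Fv$ and fix $\theta_*\in I$. The function
\[
c(k):=\bigl(k(\theta_*)-ik'(\theta_*)/\rho\bigr)e^{-i\rho\theta_*}
\]
is continuous on $\Fv$. If $\theta_*$ lies in a cut $(\alpha,\beta)$ of $k$, then $c(k)=\Gamma(\alpha)$. If $c(k)=c(k_0)$, then $I$ is a cut of $k$ as well. Since $\theta_*$ is a contact point of some element of $\Fv$, the function $c$ is not constant. By connectedness, $|c-c(k_0)|$ takes all small positive values.

By Lemma \ref{lem_generic} and compactness, we can thus find $k_n\to k$ in $\Fv$ such that $c(k)=c(k_0)$ and no $c(k_n)$ is the image under $\Gamma$ of a non-generic point. For large $n$, the point $\theta_*$ lies in a cut of $k_n$, which has length $\tau$ by Step 1. Any limit of these cuts is an interval of length $\tau$ containing $I$. By Lemmas \ref{lem_limit} and \ref{lem_length}, it is the closure of a single cut of $k$. So $I$ has length $\tau$.

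\emph{Step 3. Conclusion.}

By Step 2, the left endpoint of every cut of an element of $\Fv$ lies in the closed set
\[
Z:=\{\theta\in\R:h(\theta+\tau)=h(\theta)\}.
\]
Let $\alpha$ be one such endpoint; it exists because $\Fv\ne\{h\}$. Suppose that \eqref{eq_P} fails for every $a$. Then the component of $Z$ containing $\alpha$ is shorter than $\tau$. So there are $x,y\notin Z$ with $x<\alpha<y<x+\tau$.

Consider the set of all $k\in\Fv$ that have a cut with left endpoint in $(x,y)$. It is closed, since a limit of cuts of length $\tau$ is a cut and $x,y\notin Z$. It is open, since by Step 2 every cut of $k$ is approximated by a cut of each nearby element of $\Fv$. So this set is all of $\Fv$. But then no point of $(y,x+\tau)$ is a contact point of any element of $\Fv$, contrary to our assumption.
\end{proof}

\section{Functions of irregular growth}

Assume now that \eqref{eq_P} holds. Note that $\tau<2\pi$. For $s\in[a,a+\tau]$ we have $T_s=T_{s+\tau}$, so we can define a $2\pi$-periodic $C^1$ function by
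\[
k_s:=T_s\ \text{ on }[s,s+\tau],\qquad k_s:=h\ \text{ on }[s+\tau,s+2\pi].
\]
Then $D_{k_s}$ equals $0$ on the first interval and $D$ on the second. Variation of constants from $s$ and from $s+\tau$ shows that $T_s\le h$ on the two halves of $[s,s+\tau]$. So $k_s\le h$, and $k_s\ne h$. Moreover,
\begin{equation}\label{eq_max}
\max_{s\in[a,a+\tau]} k_s=h :
\end{equation}
take $s=\theta$ if $\theta\in[a,a+\tau]$, and $s=a$ if $\theta\in[a+\tau,a+2\pi]$. Put
\[
U_s:=r^\rho k_s(\theta),\qquad\mu_s:=\Delta U_s/(2\pi).
\]

We will place separated zeros, in the manner of Levin's regular sets \cite[Chapter II]{levin}, outside a slowly oscillating sector of opening $\tau$. Choose $s_m\in[a,a+\tau]$ such that $s_{m+1}-s_m\to0$ and every point of $[a,a+\tau]$ is a limit point of $(s_m)$. Let $A_m:=\{2^m<|z|\le2^{m+1}\}$ for $m\ge0$, and put $s(t):=s_m$ for $2^m<t\le2^{m+1}$.

\begin{lem}[Choice of the zeros]\label{lem_zeros}
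There is a discrete set $\Lambda\subset\{|z|>1\}$ with the following properties.
\begin{itemize}
\item[(i)] If $\lambda\in\Lambda\cap A_m$, then $\arg\lambda\in[s_m+\tau,s_m+2\pi]$ modulo $2\pi$.
\item[(ii)] For $\lambda\in\Lambda$ and $0<\delta\le|\lambda|/2$, at most $C\delta^2|\lambda|^{\rho-2}$ other points of $\Lambda$ lie within distance $\delta$ of $\lambda$. Here $C$ is a constant.
\item[(iii)] If $t_n\to\infty$ and $s(t_n)\to s$, then $t_n^{-\rho}\sum_{\lambda\in\Lambda}\delta_{\lambda/t_n}\to\mu_s$ weakly, where $\delta_z$ is the unit mass at $z$.
\item[(iv)] If $\rho\in\N$, then there is $b\in\C$ such that the function \eqref{eq_sigma} satisfies $\sigma(r)-\gamma(s(r))\to0$, where
\[
\gamma(s):=\frac1\pi\int_0^{2\pi}k_s(\theta)e^{-i\rho\theta}\,d\theta .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\Lambda_0$ consist of the points $n^{2/\rho}e^{i\theta}$, where $n\ge2$, $\theta\in(0,2\pi)$, and $\int_0^\theta D$ is an integer multiple of $\pi\rho/n$. The number of these points with modulus at most $R$ and argument in a given arc $J$ is
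\[
\frac{R^\rho}{2\pi\rho}\int_JD+O(R^{\rho/2}).
\]
Since $D$ is bounded, the distance from $\lambda\in\Lambda_0$ to any other point of $\Lambda_0$ is at least a constant times $|\lambda|^{1-\rho/2}$. Comparing areas gives (ii) for $\Lambda_0$ and all its subsets.

Let $\Lambda_1$ be the set of points of $\Lambda_0$ that satisfy (i). It has property (iii), and this persists if we remove $o(2^{m\rho})$ points from each $A_m$. If $\rho\notin\N$, we take $\Lambda:=\Lambda_1$.

Now let $\rho\in\N$, so that $\rho\ge2$. Integration by parts gives
\begin{equation}\label{eq_moment}
\int_0^{2\pi}e^{-i\rho\theta}\,dD_{k_s}=0 .
\end{equation}
By (iii), the sum of $\lambda^{-\rho}$ over the points of $\Lambda_1$ with $2^m<|\lambda|\le r$ therefore tends to $0$ as $m\to\infty$, uniformly for $r\le2^{m+1}$. The arc in (i) has length at least $\tau$. So there is $\kappa>0$ such that, for large $m$, every sector of opening $\pi/2$ with vertex $0$ contains $\lambda^{-\rho}$ for at least $\kappa2^{m\rho}$ points $\lambda\in\Lambda_1\cap A_m$.

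We remove points so as to keep $E_m:=\sigma(2^m)-\gamma(s_m)$ small. Fix a large $m_0$, keep all points of $\Lambda_1$ of modulus at most $2^{m_0}$, and choose $b$ so that $E_{m_0}=0$. Suppose inductively that $|E_m|\le2^{-(m-1)\rho}$. If we kept all points of $\Lambda_1\cap A_m$, then $E_{m+1}$ would have a value $E$ with $|E|\le\eps_m$, where $\eps_m\to0$ does not depend on the earlier choices.

As long as $|E|>2^{-m\rho}$, remove a point $\lambda\in A_m$ with $|\arg(\lambda^{-\rho}/E)|\le\pi/4$. This replaces $E$ by $E-\lambda^{-\rho}/\rho$, and decreases $|E|$ by at least $|\lambda|^{-\rho}/(3\rho)$. The process stops after $O(\eps_m2^{m\rho})+1$ steps. This is fewer than $\kappa2^{m\rho}$ if $m_0$ is large, so suitable points are always available. We obtain $|E_{m+1}|\le2^{-m\rho}$, having removed $o(2^{m\rho})$ points. The remaining set $\Lambda$ satisfies (i)--(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
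Suppose first that $f$ has indicator $h$, satisfies Leont'ev's condition, and does not have completely regular growth. By Lemma \ref{lem_sard} and Proposition \ref{prop_homogeneous}, $\Fr f$ is a compact connected subset of $\Kv^*$, and it is different from $\{h\}$. By \eqref{eq_envelope}, Proposition \ref{prop_slide} applies and yields \eqref{eq_P}.

Conversely, suppose that \eqref{eq_P} holds, and let $\Lambda$ be as in Lemma \ref{lem_zeros}. Let $f$ be the Weierstra\ss{} product of genus $\lfloor\rho\rfloor$ with simple zeros at $\Lambda$, multiplied by $\exp(bz^\rho)$ if $\rho\in\N$. By (iii), (iv) and Lindel\"of's theorems \cite[Chapter I]{levin}, we have $\log|f(z)|\le C'|z|^\rho$ for large $|z|$, with some constant $C'$.

We first determine $\Fr f$. Let $t_n\to\infty$, $F_{t_n}\to u$ and $s(t_n)\to s$. By (iii), $u-U_s$ is harmonic in $\C$. It vanishes at $0$ and is bounded above everywhere by a constant times $|z|^\rho$. By the Borel--Carath\'eodory inequality, it is zero if $\rho\notin\N$, and has the form $\re(cz^\rho)$ if $\rho\in\N$. In the second case, the last term in \eqref{eq_fourier} tends to $0$ by (iii) and \eqref{eq_moment}. So (iv) gives
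\[
\frac1\pi\int_0^{2\pi}u(e^{i\theta})e^{-i\rho\theta}\,d\theta=\gamma(s),
\]
and $c=0$. Thus $u=U_s$ in both cases, and
\[
\Fr f=\{U_s:s\in[a,a+\tau]\}.
\]
By \eqref{eq_envelope} and \eqref{eq_max}, $f$ has order $\rho$ and indicator $h$. Since $U_s\ne H$, it does not have completely regular growth.

It remains to prove the lower bound in \eqref{eq_L}. Let $z_n\to\infty$ be zeros of $f$ and put $t_n:=|z_n|$. We may assume that $z_n/t_n\to e^{i\theta}$ and $s(t_n)\to s$. Then $F_{t_n}\to U_s$, and $U_s(e^{i\theta})=h(\theta)$ by (i). Fix $\eps\in(0,1/2)$. Jensen's formula for $f(z)/(z-z_n)$ and (ii) give
\[
\log|f'(z_n)|+\log(\eps t_n)\ge\frac1{2\pi}\int_0^{2\pi}F(z_n+\eps t_ne^{i\varphi})\,d\varphi-C\eps^2t_n^\rho .
\]
The mean of $F$ over this circle is at least its mean over the enclosed disk. After division by $t_n^\rho$, the latter converges to the mean of $U_s$ over the disk of radius $\eps$ around $e^{i\theta}$, which is at least $U_s(e^{i\theta})$. Hence
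\[
\liminf_{n\to\infty}t_n^{-\rho}\log|f'(z_n)|\ge h(\theta)-C\eps^2 .
\]
As $\eps$ was arbitrary, $f$ satisfies Leont'ev's condition. So $h$ is not rigid.
\end{proof}

\end{document}
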